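\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\dd}{\,\mathrm d}
\newcommand{\LL}{\mathcal L}

\title[Synchronization of van der Pol oscillators]
{Synchronization of van der Pol oscillators at every coupling strength
and extensions to symmetric Li\'enard systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Van der Pol equation, Li\'enard system, synchronization,
Floquet multiplier, period, orbit comparison}

\begin{document}

\begin{abstract}
We prove that the synchronous oscillation of identical van der Pol
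oscillators, joined by resistors along any connected graph, is
exponentially orbitally stable for every damping parameter $\mu>0$ and all
positive conductances. Thus local synchronization has no coupling threshold.
We also prove that the period $T(\mu)$ of the van der Pol limit cycle is
strictly increasing and satisfies $(T-2\pi)/\mu<T'<T/\mu$ for all $\mu>0$.
The proofs match two arcs of the cycle by an involution and use explicit
comparison functions for the variational equation.
Both results extend to symmetric Li\'enard systems under monotonicity
assumptions on the damping. An example shows that monotone damping alone
does not guarantee synchronization.
\end{abstract}

\maketitle

\section{Introduction}

A Li\'enard system
\begin{equation}\label{sys:L}
    \dot x=y-\mu F(x),\qquad \dot y=-x,\qquad \mu>0,
\end{equation}
describes a circuit made of a capacitor, an inductor and a nonlinear
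resistor. With $f=F'$ and $F(0)=0$, it is equivalent to
$\ddot x+\mu f(x)\dot x+x=0$.
Joining $N\ge2$ copies of this circuit by linear resistors gives
\begin{equation}\label{sys:net}
    \dot x_i=y_i-\mu F(x_i)+\sum_{j=1}^N c_{ij}(x_j-x_i),\qquad
    \dot y_i=-x_i,\qquad 1\le i\le N.
\end{equation}
The conductances satisfy $c_{ij}=c_{ji}\ge0$, and we always assume that the
graph formed by the edges with $c_{ij}>0$ is connected.
A limit cycle of \eqref{sys:L}, repeated at every vertex, is a periodic
orbit of \eqref{sys:net}. We call it the \emph{synchronous orbit}.
Deciding whether it is stable is a basic problem in the theory of coupled
oscillators.

The standard example is the van der Pol equation \cite{vdP},
\begin{equation}\label{eq:vdp}
    \ddot x+\mu(x^2-1)\dot x+x=0,\qquad \mu>0,
\end{equation}
for which $F(x)=x^3/3-x$. Synchronization is known here when the coupling
is strong. For two oscillators it follows from $2c_{12}>\mu$, by Lyapunov,
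passivity or contraction arguments; see Wang and Slotine \cite{WS},
Stan and Sepulchre \cite{SS}, and the account of Mauroy, Sacr\'e and
Sepulchre \cite[Section~3]{MSS}. For networks, these arguments require the
smallest positive eigenvalue of the graph Laplacian to exceed $\mu$.
Their conclusions are global, but they need the coupling to cancel all of
the negative damping.

Below this threshold the problem has been studied by perturbation methods.
The weakly nonlinear regime is treated by Rand and Holmes \cite{RH} and
Tuna \cite{Tuna}, and the relaxation regime by Storti and Rand \cite{SRa}.
Storti and Reinhall \cite{SRe} reduce the stability of a coupled pair to a
Hill equation and obtain its stability boundaries by series expansions and,
for $0.4<\mu<5$, numerically. These methods do not give a proof for all
parameter values.

Simulations and experiments indicate that no threshold is needed.
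This gap between theory and observation is the starting point of Pandey,
Sen and Kar \cite{PSK}. They close it for full-state coupling, in which
$x$ and $y$ are coupled equally and the Floquet exponents are simply
shifted. For coupling through one variable, as in \eqref{sys:net}, their
argument rests on the contraction of phase volume. This bounds the product
of the two multipliers of each mode but not the larger one, and
Proposition~\ref{prop:example} below shows that it is not sufficient.
Our main result removes the threshold for resistive coupling.

\begin{thm}\label{thm:vdp-sync}
    Let $F(x)=x^3/3-x$. For every $\mu>0$, every connected graph and all
    positive conductances on its edges, the synchronous orbit of
    \eqref{sys:net} is exponentially orbitally stable with asymptotic phase.
\end{thm}

This means that every solution starting close enough to the synchronous
orbit converges exponentially to a time translate of the synchronous
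solution. The statement is local. We make no claim about global
synchronization below the threshold.

For weak coupling, Theorem~\ref{thm:vdp-sync} is tied to a second question,
about the period $T_{\rm van}(\mu)$ of a single oscillator. One has
\begin{align}
    T_{\rm van}(\mu)&=2\pi\Bigl(1+\frac{\mu^2}{16}+\mathcal O(\mu^4)\Bigr)
    &&(\mu\to0^+),\label{eq:small}\\
    T_{\rm van}(\mu)&=(3-2\ln2)\mu+\mathcal O(\mu^{-1/3})
    &&(\mu\to+\infty);\label{eq:large}
\end{align}
see Cartwright \cite{Cart} and Amore, Boyd and Fern\'andez \cite{ABF}.
Smith \cite{Smith} noted how little was known between these extremes and
studied period bounds there. Numerical tables such as Zonneveld's
\cite{Zon} suggest that $T_{\rm van}$ is increasing, but we know of no proof
in the literature. We obtain a stronger statement.

\begin{thm}\label{thm:vdp-period}
    For every $\mu>0$,
    \[
        0<\frac{T_{\rm van}(\mu)-2\pi}{\mu}<T_{\rm van}'(\mu)
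        <\frac{T_{\rm van}(\mu)}{\mu}.
    \]
    Hence $T_{\rm van}$ and $(T_{\rm van}-2\pi)/\mu$ are strictly
    increasing, and $T_{\rm van}/\mu$ is strictly decreasing. Moreover,
    \[
        0<T_{\rm van}(\mu)-(3-2\ln2)\mu<2\pi,
    \]
    and neither constant can be improved.
\end{thm}

The new content of Theorem~\ref{thm:vdp-period} is the estimate of the
derivative. The inequality $T_{\rm van}>2\pi$ is classical, and we claim no
priority for the lower bound in the last display.

Our method resembles in part the recent proof by Liu and Zhuang \cite{LZ} that the
amplitude of the van der Pol cycle exceeds $2$. They carry one orbit arc
over another by an involution. The difference of the two slopes has a known
sign only in a certain region, and they observe that it is enough for
\emph{one} of the arcs to stay there \cite[Theorem~1.4]{LZ}.
They also prove that the cycle is star-shaped and confine it by comparison
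curves \cite[Lemmas~3.1 and~3.3]{LZ}.
We use their star-shapedness lemma and study the linearization along the cycle.
Our involution exchanges the two times at which $x$ takes the same positive
value. It is used first on the cycle and then on the periodic solution of
the adjoint equation. The resulting inequalities control the period, and
they supply a comparison function which rules out higher resonances of the
variational equation. No computer calculation is involved.

The argument applies to every system \eqref{sys:L} satisfying one or both
of the following hypotheses.
\begin{itemize}
    \item[(H1)] $f\in C^1(\mathbb R)$ is even, $f(0)<0$, $f'(x)>0$ for
    $x>0$, and $f$ has a positive zero $a$.
    \item[(H2)] $xf'(x)$ is strictly increasing on $(0,+\infty)$.
\end{itemize}
Under (H1), the function $F$ is odd and has a unique positive zero $b>a$.
It is negative on $(0,b)$ and increases to $+\infty$ on $(b,+\infty)$.
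Li\'enard's theorem therefore applies; see \cite{LS} and
\cite[Section~3.8]{Perko}.

\begin{thm}\label{thm:lienard}
    Under (H1), system \eqref{sys:L} has exactly one periodic orbit. It
    surrounds the origin, is symmetric about the origin, and has amplitude
    $A>b$.
\end{thm}

Let $(x(t),y(t))$ be this periodic solution, let $T=T(\mu)$ be its period,
and put $p(t)=\mu f(x(t))$.
We use the usual reduction of the network to modes \cite{PC}.
The Laplacian of the weighted graph is symmetric, with eigenvalues
$0=k_1<k_2\le\dots\le k_N$. In a basis of eigenvectors, the linearization of
\eqref{sys:net} along the synchronous orbit splits into the systems
\[
    \dot\xi=\eta-(p+k)\xi,\qquad \dot\eta=-\xi,\qquad k=k_1,\dots,k_N.
\]
Eliminating $\xi$, we arrive at
\begin{equation}\label{eq:mode}
    \LL_k\eta:=\ddot\eta+(p(t)+k)\dot\eta+\eta=0.
\end{equation}

\begin{thm}\label{thm:mode}
    Assume (H1) and (H2). For all $\mu>0$ and $k>0$, both Floquet
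    multipliers of \eqref{eq:mode} lie in the open unit disc.
\end{thm}

\begin{cor}\label{cor:net}
    Assume (H1) and (H2). The synchronous orbit of \eqref{sys:net} is
    exponentially orbitally stable with asymptotic phase for every $\mu>0$
    and every connected network.
\end{cor}

The monotonicity of the period needs only the first hypothesis.

\begin{thm}\label{thm:period}
    Assume (H1). Then $T\in C^1(0,+\infty)$ and $\mu T'>T-2\pi>0$.
    If (H2) also holds, then $\mu T'<T$.
\end{thm}

In the other statements, (H2) cannot be omitted.

\begin{prop}\label{prop:example}
    Let $f(x)=(x^2-n)/(x^2+1)$ with $n$ sufficiently large. Then (H1)
    holds, and there is $\mu\in(1,4)$ with $\mu T'(\mu)>T(\mu)$.
    For this $\mu$ and all sufficiently small $k>0$, equation
    \eqref{eq:mode} has a multiplier outside the closed unit disc, although
    the product of its multipliers is less than $1$. In particular, the
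    synchronous orbit of two weakly coupled copies is unstable.
\end{prop}

Section~\ref{sec:general} establishes the comparison results and proves the
statements on Li\'enard systems. Section~\ref{sec:vdp} deduces
Theorems~\ref{thm:vdp-sync} and~\ref{thm:vdp-period}. It also shows that
weak coupling through the displacement destabilizes the synchronous orbit
for every $\mu>0$.

\section{Results for symmetric Li\'enard systems}\label{sec:general}

Hypothesis (H1) is in force throughout this section.
Put $\tau=T/2$ and choose the origin of time so that $x(0)=0$ and
$v_0:=\dot x(0)>0$. We call a function $w$ \emph{antiperiodic} if
$w(t+\tau)=-w(t)$. The cycle is symmetric and crosses each half of the
$y$-axis once. Hence $x$ and $y$ are antiperiodic, $x>0$ on $(0,\tau)$, and
$p$ has period $\tau$. From now on, multipliers refer to the period $\tau$.
Those for the period $T$ are their squares.

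Define
\[
    \lambda(t):=\int_0^t p(s)\dd s,\qquad
    H(x):=xf(x)-F(x)=\int_0^x sf'(s)\dd s.
\]
Note that $H(x)>0$ for $x>0$. Since $\dot y=-x$ and $\ddot y=\mu F(x)-y$, we
have
\begin{equation}\label{eq:two}
    \LL_kx=k\dot x,\qquad \LL_ky=-\bigl(\mu H(x)+kx\bigr).
\end{equation}

We begin with the shape of the cycle. For the van der Pol equation, the
positivity of $\Delta$ below is \cite[Lemma~3.1]{LZ}.

\begin{lem}\label{lem:star}
    Let $\Delta:=\dot x^2-x\ddot x$. Then $e^{\lambda}\Delta$ is positive
    and strictly increasing on $[0,\tau]$, and $\lambda(\tau)>0$.
    The function $r:=\dot x/x$ decreases strictly from $+\infty$ to
    $-\infty$ on $(0,\tau)$.
\end{lem}

\begin{proof}
    Differentiating $\Delta=\dot x^2+x^2+px\dot x$ gives
    \[
        \frac{\mathrm d}{\mathrm dt}\bigl(e^\lambda\Delta\bigr)
        =\mu e^\lambda xf'(x)\dot x^2.
    \]
    The right-hand side is nonnegative and vanishes on no interval.
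    Since $\Delta(0)=\Delta(\tau)=v_0^2$, the first two claims follow.
    The last follows from $\dot r=-\Delta/x^2$.
\end{proof}

Thus $\dot x$ has exactly one zero $t_A$ in $[0,\tau]$, and $x(t_A)=A$.
The function $p$ is strictly increasing on $[0,t_A]$ and strictly decreasing
on $[t_A,\tau]$, with $p(t_A)>0$. Moreover,
\begin{equation}\label{eq:ypos}
    y(t)\ge y(t_A)=\mu F(A)>0\qquad\text{for }0\le t\le t_A.
\end{equation}
For $s\in[0,A]$, let $t_+(s)\in[0,t_A]$ and $t_-(s)\in[t_A,\tau]$ be the
times at which $x=s$. The exchange $t_+(s)\leftrightarrow t_-(s)$ is our
involution. The speeds $v_\pm(s):=|\dot x(t_\pm(s))|$ satisfy
\begin{equation}\label{eq:v}
    v_\pm'=\mp\mu f(s)-\frac{s}{v_\pm}\quad(0\le s<A),\qquad
    v_\pm(0)=v_0,\qquad v_\pm(A)=0.
\end{equation}

\begin{lem}\label{lem:fold}
    We have $v_+>v_-$ on $(0,A)$, $v_0>A$, and $t_A\le\pi/2$. Moreover,
    $\lambda(t)\le\lambda(t_A)$ for $0\le t\le t_A$.
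\end{lem}

\begin{proof}
    By \eqref{eq:v}, $(v_+^2-v_-^2)'=-2\mu f(s)(v_++v_-)$. So
    $v_+^2-v_-^2$ increases strictly on $(0,a)$ and decreases strictly on
    $(a,A)$. It vanishes at $0$ and $A$, and is therefore positive in
    between. Adding the two equations in \eqref{eq:v} eliminates $f$:
    \[
        \bigl((v_++v_-)^2\bigr)'=-2s\,\frac{(v_++v_-)^2}{v_+v_-}<-8s,
        \qquad 0<s<A.
    \]
    Integration over $(0,A)$ gives $v_0>A$.

    Since $(v_+^2+s^2)'=-2\mu fv_+$, the function $v_+^2+s^2$ first
    increases and then decreases. Its end values are $v_0^2$ and $A^2$, so
    it is at least $A^2$. Hence $t_A=\int_0^A v_+^{-1}\dd s\le\pi/2$.

    Finally, $\Delta(t_A)=A^2$, so Lemma~\ref{lem:star} gives
    $e^{\lambda(t_A)}A^2>v_0^2>A^2$. Thus $\lambda(t_A)>0=\lambda(0)$.
    As $\lambda$ is convex on $[0,t_A]$, its maximum there is
    $\lambda(t_A)$.
\end{proof}

Next, consider the adjoint of \eqref{eq:mode},
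\begin{equation}\label{eq:adj}
    \ddot\varphi-(p+k)\dot\varphi+\varphi=0.
\end{equation}
If $\varphi$ solves \eqref{eq:adj} and $\eta$ is any $C^2$ function, then
\begin{equation}\label{eq:pair}
    \frac{\mathrm d}{\mathrm dt}\bigl(\eta\varphi+\dot\eta\dot\varphi\bigr)
    =\dot\varphi\,\LL_k\eta.
\end{equation}
Therefore the monodromy matrix of \eqref{eq:adj} is the inverse transpose of
that of \eqref{eq:mode}. If $\varphi$ is antiperiodic, then \eqref{eq:two}
and \eqref{eq:pair} give
\begin{equation}\label{eq:orth}
    k\int_0^\tau\dot x\dot\varphi\dd t=0,\qquad
    \int_0^\tau\bigl(\mu H(x)+kx\bigr)\dot\varphi\dd t=0.
\end{equation}

For $k=0$, equation \eqref{eq:mode} has the solution $x$, so its multipliers
are $-1$ and $-e^{-\lambda(\tau)}$. In particular, the cycle is hyperbolic
and $-1$ is a simple multiplier. Left and right eigenvectors of a simple
eigenvalue are not orthogonal. Hence \eqref{eq:adj} with $k=0$ has a unique
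antiperiodic solution $\phi$ such that
\begin{equation}\label{eq:norm}
    x\phi+\dot x\dot\phi\equiv1.
\end{equation}
Up to sign, $\phi$ is the phase response curve for perturbations of $y$;
see \cite{Kur}.

At a zero of $\dot\phi$ in $(0,\tau)$ we have $\ddot\phi=-\phi=-1/x<0$.
Also, $\dot\phi(0)=-\dot\phi(\tau)=1/v_0$. It follows that $\dot\phi$ has
exactly one zero $t_*$ in $[0,\tau]$, and that it is positive before $t_*$
and negative after it. Write
\[
    t':=\min\{t_A,t_*\},\qquad t'':=\max\{t_A,t_*\}.
\]
Then
\begin{equation}\label{eq:signs}
\begin{gathered}
    \dot x,\dot\phi>0\ \text{ on }(t''-\tau,t'),\qquad
    \dot x,\dot\phi<0\ \text{ on }(t'',\tau],\\
    \dot x\dot\phi\le0\ \text{ on }[t',t''].
\end{gathered}
\end{equation}
We now compare the two arcs $\phi_\pm(s):=\phi(t_\pm(s))$.

\begin{thm}\label{thm:arcs}
    There is $s_*\in(0,A)$ such that $\phi_+>\phi_-$ on $(0,s_*)$ and
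    $\phi_+<\phi_-$ on $(s_*,A)$. Moreover,
    $t_+(s_*)<t'\le t''<t_-(s_*)$.
\end{thm}

\begin{proof}
    By \eqref{eq:orth} with $k=0$ and an integration by parts,
    \begin{equation}\label{eq:scale}
        0=\int_0^\tau xf'(x)\dot x\phi\dd t
        =\int_0^A sf'(s)\bigl(\phi_+(s)-\phi_-(s)\bigr)\dd s.
    \end{equation}
    So the two graphs meet over $(0,A)$. By \eqref{eq:norm}, they satisfy
    \[
        \phi_\pm'=\frac{1-s\phi_\pm}{v_\pm^2}.
    \]
    Let $\mathcal D:=\{(s,u)\mid 0<s<A,\ su<1\}$. The point
    $(x(t),\phi(t))$ satisfies $x\phi<1$ exactly when
    $t\in[0,\tau]\setminus[t',t'']$. Since $t_A$ is an endpoint of
    $[t',t'']$, this interval misses either $[0,t_A)$ or $(t_A,\tau]$.
    Thus at least one of the two graphs lies in $\mathcal D$, and so does
    every common point. At such a point, Lemma~\ref{lem:fold} gives
    \[
        \phi_+'-\phi_-'=(1-s\phi_+)\bigl(v_+^{-2}-v_-^{-2}\bigr)<0.
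    \]
    Hence there is exactly one common point, and the graphs cross as stated.
    Since it lies in $\mathcal D$, neither $t_+(s_*)$ nor $t_-(s_*)$
    belongs to $[t',t'']$.
\end{proof}

The next lemma is the only use of (H2) in the proofs of
Theorems~\ref{thm:mode} and~\ref{thm:period}. Its proof is the usual
sign-change argument for a Chebyshev pair of functions.

\begin{lem}\label{lem:cheb}
    Assume (H2), and let $k\ge0$. Let $\varphi$ be a real antiperiodic
    solution of \eqref{eq:adj} such that $\dot\varphi$ has exactly one zero
    in $[0,\tau)$. Then
    \[
        \dot\varphi(0)\int_0^\tau\dot x\dot\varphi\dd t>0.
    \]
\end{lem}

\begin{proof}
    By (H2), the positive function
    $H(s)/s=\int_0^1\theta s\,f'(\theta s)\dd\theta$ is increasing for
    $s>0$. Hence $m:=\mu H(x)/x+k$ is positive on $(0,\tau)$, increasing on
    $(0,t_A]$ and decreasing on $[t_A,\tau)$. The function $r$ is strictly
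    decreasing and changes sign at $t_A$. Considering the two intervals
    separately, we see that $r/m$ is strictly decreasing on $(0,\tau)$.

    By \eqref{eq:orth}, $\int_0^\tau mx\dot\varphi\dd t=0$. So the zero
    $t_0$ of $\dot\varphi$ lies in $(0,\tau)$, and $\dot\varphi$ changes
    sign there. Furthermore,
    \[
        \int_0^\tau\dot x\dot\varphi\dd t
        =\int_0^\tau\left(\frac{r(t)}{m(t)}-\frac{r(t_0)}{m(t_0)}\right)
        mx\dot\varphi\dd t.
    \]
    The last integrand has the sign of $\dot\varphi(0)$ for all
    $t\in(0,\tau)\setminus\{t_0\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mode} and Corollary \ref{cor:net}}

We show that no multiplier can reach the unit circle when $k>0$.
Lemma~\ref{lem:cheb} will deal with the first resonance. To exclude all the
others, we bound the number of zeros of a Floquet solution, using the
following form of Sturm's comparison theorem.

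\begin{lem}\label{lem:sturm}
    Let $z$ be continuous and piecewise $C^1$ on $[t_1,t_2]$, and $C^2$ away
    from finitely many points. Suppose that $z>0$ on $(t_1,t_2]$, that
    $\LL_kz\le0$, and that $\dot z$ has only downward jumps.
    Let $\eta$ solve \eqref{eq:mode}, with $\eta>0$ on $(t_1,t_2)$ and
    $z\dot\eta-\dot z\eta\ge0$ at $t_1$. Then $\eta(t_2)>0$.
    In particular, no nontrivial solution vanishes at two points of
    $[t_1,t_2]$.
\end{lem}

\begin{proof}
    The function $W=e^{\lambda+kt}(z\dot\eta-\dot z\eta)$ satisfies
    $\dot W=-e^{\lambda+kt}\eta\,\LL_kz\ge0$ and has only upward jumps.
    So $W(t_2)\ge W(t_1)\ge0$. If $\eta(t_2)=0$, then $\dot\eta(t_2)<0$ and
    $W(t_2)<0$, which is impossible. For the last claim, apply this to
    $\pm\eta$ between two consecutive zeros.
\end{proof}

\begin{thm}\label{thm:zeros}
    Let $k>0$, and let $\eta$ be a nontrivial real solution of
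    \eqref{eq:mode} with $\eta(t+\tau)=\rho\,\eta(t)$ for some
    $\rho\in\mathbb R$. Then $\eta$ has at most one zero in $[0,\tau)$.
\end{thm}

\begin{proof}
    If $2p(0)+k\ge0$, put $\hat t=\tau$. Otherwise let $\hat t$ be the
    unique zero of $2p+k$ in $(t_A,\tau)$. Then $2p+k\ge0$ on
    $[t_A,\hat t\,]$ and $2p+k<0$ on $(\hat t,\tau]$. We establish three
    facts about an arbitrary nontrivial real solution $\eta$.

    \smallskip
    (i) \emph{$\eta$ has at most one zero in $[0,\hat t\,]\cap[0,\tau)$.}
    Define
    \[
        \gamma(t):=\frac{1}{e^{\lambda(t)}x(t)^2}
        \int_0^t e^{\lambda}x\dot x\dd s\quad(0<t\le t_A),
        \qquad \gamma(t):=\frac12\quad(t_A<t\le\hat t\,).
    \]
    Then $\gamma(0^+)=1/2$ and $\gamma>0$. On $(0,t_A]$, \eqref{eq:ypos}
    gives
    \[
        \frac{\mathrm d}{\mathrm dt}\bigl(e^\lambda x^2(1-\gamma)\bigr)
        =e^\lambda x(\dot x+px)=e^\lambda x\bigl(y+\mu H(x)\bigr)>0,
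    \]
    so $\gamma<1$. By the last assertion of Lemma~\ref{lem:fold},
    \begin{equation}\label{eq:jump}
        \gamma(t_A)\le\frac1{A^2}\int_0^{t_A}x\dot x\dd t=\frac12.
    \end{equation}
    Take the comparison function
    \[
        z(t):=x(t)\exp\left(-k\int_0^t\gamma\dd s\right).
    \]
    Using $\LL_0x=0$, we find
    \[
        \LL_kz=-kz\bigl[\dot\gamma+(2\gamma-1)r+p\gamma
        +k\gamma(1-\gamma)\bigr].
    \]
    On $(0,t_A)$, the definition of $\gamma$ gives
    $\dot\gamma+(2\gamma-1)r+p\gamma=0$, so the bracket equals
    $k\gamma(1-\gamma)>0$. On $(t_A,\hat t\,)$ it equals $(2p+k)/4\ge0$.
    Since $\dot z/z=r-k\gamma$, inequality \eqref{eq:jump} shows that the
    jump of $\dot z$ at $t_A$ is downward. As $z>0$ on
    $(0,\hat t\,]\cap(0,\tau)$, Lemma~\ref{lem:sturm} proves (i).

    \smallskip
    (ii) \emph{If $\eta(t_0)=0$ for some $t_0\in(\hat t,\tau)$, then
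    $\eta(\tau)\dot\eta(\tau)>0$.}
    We may assume $\dot\eta(t_0)>0$. The function
    $C:=x\eta+\dot x\dot\eta$ satisfies
    \[
        \dot C=-(2p+k)\,\dot x\dot\eta,\qquad
        C(t_0)=\dot x(t_0)\dot\eta(t_0)<0.
    \]
    Suppose that $\dot\eta$ has a first zero $t_1$ in $(t_0,\tau]$.
    On $(t_0,t_1)$ we have $2p+k<0$, $\dot x<0$ and $\dot\eta>0$, so $C$
    decreases. But $C(t_1)=x(t_1)\eta(t_1)\ge0$, a contradiction.
    Hence $\dot\eta>0$ on $[t_0,\tau]$, and (ii) follows.

    \smallskip
    (iii) \emph{If $\eta(0)\dot\eta(0)>0$, then $\eta$ has at most one zero
    in $[0,\tau)$.}
    We may assume that $\eta(0)$ and $\dot\eta(0)$ are positive.
    On $[0,t_A]$ we have $y>0$ and $\LL_ky\le0$, by \eqref{eq:ypos} and
    \eqref{eq:two}. Since $\dot y(0)=0$, we also have
    $y\dot\eta-\dot y\eta>0$ at $0$. Lemma~\ref{lem:sturm} with $z=y$ shows
    that $\eta$ cannot have a first zero in $(0,t_A]$.
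    On $[t_A,\tau)$ we have $x>0$ and $\LL_kx=k\dot x\le0$. The same lemma
    with $z=x$ allows at most one zero there.

    \smallskip
    Now let $\eta$ be as in the theorem, and suppose that it has two zeros
    in $[0,\tau)$. By (i), the later one lies in $(\hat t,\tau)$. By (ii),
    \[
        \rho^2\eta(0)\dot\eta(0)=\eta(\tau)\dot\eta(\tau)>0.
    \]
    This contradicts (iii).
\end{proof}

We now prove Theorem~\ref{thm:mode}. Let $k>0$. By Liouville's formula, the
product of the multipliers of \eqref{eq:mode} is
\begin{equation}\label{eq:det}
    e^{-\lambda(\tau)-k\tau}<1.
\end{equation}
So nonreal multipliers lie inside the unit circle.

Suppose that $\rho\in\{1,-1\}$ is a multiplier. Then \eqref{eq:adj} has a
nontrivial real solution with $\varphi(t+\tau)=\rho\varphi(t)$. Put
$\eta:=e^{-\lambda-kt}\dot\varphi$. By \eqref{eq:adj},
$\dot\eta=-e^{-\lambda-kt}\varphi$, and hence $\LL_k\eta=0$. This solution
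is nontrivial and satisfies
$\eta(t+\tau)=\rho e^{-\lambda(\tau)-k\tau}\eta(t)$.
Theorem~\ref{thm:zeros} shows that $\dot\varphi$ has at most one zero in
$[0,\tau)$.

If $\rho=1$, then $\varphi$ is nonconstant and $\tau$-periodic. It has a
maximum and a minimum in $[0,\tau)$, a contradiction.
If $\rho=-1$, then $\dot\varphi$ is antiperiodic, so it has exactly one zero
in $[0,\tau)$. Lemma~\ref{lem:cheb} gives
$\int_0^\tau\dot x\dot\varphi\dd t\ne0$, contrary to the first identity in
\eqref{eq:orth}.

Thus no multiplier lies on the unit circle for any $k>0$. By continuity,
the number of multipliers in the open unit disc is the same for all $k>0$.
If $k>-p(0)$, then $p+k>0$ and
\[
    \frac{\mathrm d}{\mathrm dt}\bigl(\eta^2+\dot\eta^2\bigr)
    =-2(p+k)\dot\eta^2\le0.
\]
The derivative of a nontrivial solution vanishes on no interval, so the
monodromy matrix is then a strict contraction. The number in question is
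therefore $2$, which proves Theorem~\ref{thm:mode}.

For Corollary~\ref{cor:net}, consider the full period $T$. The mode $k_1=0$
contributes the multipliers $1$ and $e^{-2\lambda(\tau)}<1$. The remaining
$2N-2$ multipliers lie in the open unit disc by Theorem~\ref{thm:mode}.
A periodic orbit of a $C^1$ vector field with all multipliers but one in the
open unit disc is exponentially orbitally stable with asymptotic phase
\cite[Chapter~IX, Theorem~11.1]{Hart}. This completes the proof.

\begin{rmk}
    The corollary remains true if the term $d\sum_jc_{ij}(y_j-y_i)$, with
    $0\le d\le1$, is added to $\dot y_i$. The solutions of the mode $k$ are
    then $e^{-dkt}$ times those of the original mode $(1-d)k$.
    The case $d=1$ is the full-state coupling of \cite{PSK}.
    We do not treat $d>1$.
\end{rmk}

\subsection{Proof of Theorem \ref{thm:period}}

Since the cycle is hyperbolic, $\tau$ and the solution normalized by
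$x(0)=0$ depend on $\mu$ in a $C^1$ way. Set
\[
    J:=\int_0^\tau\dot x\dot\phi\dd t.
\]

\begin{lem}\label{lem:derivative}
    We have $\tau'=\int_0^\tau F(x)\dot\phi\dd t$ and
    $\mu\tau'=\tau-2J$, where $\tau'=\mathrm d\tau/\mathrm d\mu$.
\end{lem}

\begin{proof}
    The function $y$ solves $\ddot y+\mu F(\dot y)+y=0$. Hence
    $w:=\partial y/\partial\mu$ satisfies $\LL_0w=F(x)$.
    Differentiating $y(t+\tau)=-y(t)$ in $\mu$ gives
    $w(t+\tau)=-w(t)-\tau'x(t)$. By \eqref{eq:norm}, the function
    $w\phi+\dot w\dot\phi$ therefore changes by $\tau'$ over $[0,\tau]$.
    The first formula now follows from \eqref{eq:pair}.
    For the second, use $\mu F(x)=y-\dot x$ and
    \[
        \int_0^\tau y\dot\phi\dd t=\int_0^\tau x\phi\dd t=\tau-J.
        \qedhere
    \]
\end{proof}

\begin{lem}\label{lem:J}
    We have $J<\pi/2$.
\end{lem}

\begin{proof}
    Let $s_*$ be given by Theorem~\ref{thm:arcs}, and put
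    \[
        t_1=t_+(s_*),\qquad t_2=t_-(s_*),\qquad
        \phi_*=\phi(t_1)=\phi(t_2).
    \]
    By \eqref{eq:signs}, on $[t_2-\tau,t_1]$ the function $x$ increases from
    $-s_*$ to $s_*$, while $\phi$ increases from $-\phi_*$ to $\phi_*$.
    Thus $\phi_*>0$. Since also $s_*\phi_*<1$, we may write
    $s_*\phi_*=\sin^2\alpha$ with $0<\alpha<\pi/2$.
    The function $\dot x\dot\phi$ has period $\tau$. We compute $J$ over
    $[t_2-\tau,t_2]$, cutting this interval at $t_1$, $t'$ and $t''$.

    On $[t_2-\tau,t_1]$, put $R=s_*/\sin\alpha$ and $U=\sqrt{R^2-x^2}>0$.
    By \eqref{eq:norm},
    \[
        \frac{\mathrm d}{\mathrm dt}\Bigl(U\phi+\arcsin\frac xR\Bigr)
        =\dot\phi\Bigl(U+\frac{\dot x^2}{U}\Bigr)\ge2\dot x\dot\phi.
    \]
    Equality throughout would make $x^2+\dot x^2$ constant near $t=0$,
    whereas its derivative there is $-2p\dot x^2>0$.
    At both ends of the interval $U=R\cos\alpha$, and $R\phi_*=\sin\alpha$.
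    Hence
    \begin{equation}\label{eq:middle}
        \int_{t_2-\tau}^{t_1}\dot x\dot\phi\dd t
        <\alpha+\sin\alpha\cos\alpha.
    \end{equation}

    On each of $(t_1,t')$ and $(t'',t_2)$, the functions $x$ and $\phi$ are
    positive, and $\dot x$ and $\dot\phi$ have the same strict sign.
    Write $x\phi=\sin^2\theta$ with $0<\theta<\pi/2$, so that
    $\dot x\dot\phi=\cos^2\theta$. On each interval, $\theta$ runs
    monotonically between $\alpha$ and $\pi/2$. Moreover,
    \[
        2\sin\theta\cos\theta\,|\dot\theta|=|\dot x|\phi+x|\dot\phi|
        \ge2\sqrt{x\phi\,\dot x\dot\phi}=2\sin\theta\cos\theta.
    \]
    So $|\dot\theta|\ge1$, and the two intervals together contribute at most
    \[
        2\int_\alpha^{\pi/2}\cos^2\theta\dd\theta
        =\frac\pi2-\alpha-\sin\alpha\cos\alpha.
    \]
    The contribution of $[t',t'']$ is nonpositive by \eqref{eq:signs}.
    Adding these estimates to \eqref{eq:middle} proves the lemma.
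\end{proof}

Lemmas~\ref{lem:derivative} and~\ref{lem:J} give $\mu T'=T-4J>T-2\pi$.
Multiplying $\ddot x+\mu f(x)\dot x+x=0$ by $x$ and integrating gives
$\int_0^T\dot x^2\dd t=\int_0^Tx^2\dd t$. Since $x$ has mean zero,
Wirtinger's inequality yields $T\ge2\pi$. Thus $T'>0$ for all $\mu>0$, and
it follows that $T>2\pi$.

If (H2) holds, we apply Lemma~\ref{lem:cheb} with $k=0$ and $\varphi=\phi$.
Since $\dot\phi(0)>0$, it gives $J>0$, that is, $\mu T'<T$.
This proves Theorem~\ref{thm:period}.

\subsection{Proof of Proposition \ref{prop:example}}

We first compute the critical exponent for weak coupling. Relations of this
kind between stability and a derivative of the period are familiar from
Maginu \cite{Mag}. For later use we include a second parameter $\ell$:
\begin{equation}\label{eq:kl}
    \ddot\eta+(p+k)\dot\eta+(1+\ell)\eta=0.
\end{equation}

\begin{lem}\label{lem:weak}
    For $(k,\ell)$ near $(0,0)$, equation \eqref{eq:kl} has a multiplier
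    $-e^{\tau\sigma}$, where $\sigma$ is real and
    \[
        \sigma=-\frac{T-\mu T'}{2T}\,k+\frac{I}{\tau}\,\ell
        +\mathcal O(k^2+\ell^2),\qquad
        I:=-\int_0^\tau x\dot\phi\dd t.
    \]
    The other multiplier lies in the open unit disc. If (H2) holds, then
    $I>0$.
\end{lem}

\begin{proof}
    The simple multipliers $-1$ and $-e^{-\lambda(\tau)}$ continue
    analytically in $(k,\ell)$. The first has a real Floquet solution with
    $\eta=x+\mathcal O(|k|+|\ell|)$ in $C^1[0,\tau]$.
    Since $\LL_0\eta=-k\dot\eta-\ell\eta$, identity \eqref{eq:pair} gives
    \[
        (e^{\tau\sigma}-1)\bigl(\eta\phi+\dot\eta\dot\phi\bigr)\big|_{t=0}
        =-\int_0^\tau(k\dot\eta+\ell\eta)\dot\phi\dd t.
    \]
    Hence $\tau\sigma=-kJ+\ell I+\mathcal O(k^2+\ell^2)$, and
    Lemma~\ref{lem:derivative} gives the formula.

    Integration by parts gives $I=\int_0^A(\phi_+-\phi_-)\dd s$.
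    Under (H2), identity \eqref{eq:scale} and Theorem~\ref{thm:arcs} yield
    \[
        s_*f'(s_*)\,I=\int_0^A\bigl(s_*f'(s_*)-sf'(s)\bigr)
        (\phi_+-\phi_-)\dd s>0.\qedhere
    \]
\end{proof}

Now let $f(x)=(x^2-n)/(x^2+1)$ with $n\ge3$. Then (H1) holds, $f<1$, and
$F(x)=x-(n+1)\arctan x$. Since $F(n)<0$, we have $A>b>n$ for every $\mu$.
We estimate $\tau$ at two values of $\mu$ by means of the Riccati equation
\[
    \dot r=-1-pr-r^2,\qquad r(t_A)=0.
\]

For $\mu=1$ and $t_A<t<\tau$, we have $p<1$ and $r<0$. Thus
\[
    \dot r\le-1-r-r^2\le-\tfrac12(1+r^2),
\]
so $\tau-t_A\le\pi$. By Lemma~\ref{lem:fold}, $\tau(1)\le3\pi/2$.

For $\mu=4$, we have $p>2$ whenever $x>\sqrt{2n+1}$. In this region
$\dot r>0$ at $r=-1$. So $\dot x/x>-1$ while $x$ descends from $A$ to
$\sqrt{2n+1}$, and
\[
    \tau(4)\ge\ln\frac{n}{\sqrt{2n+1}}.
\]

For large $n$ we conclude that $T(4)/4>T(1)$. By the mean value theorem,
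$(T/\mu)'>0$ at some $\mu\in(1,4)$, that is, $\mu T'>T$.
Lemma~\ref{lem:weak} with $\ell=0$ gives $\sigma>0$ for small $k>0$, while
\eqref{eq:det} still holds. For two oscillators $k_2=2c_{12}$, and a
multiplier outside the closed unit disc implies instability.
Proposition~\ref{prop:example} is proved.

\section{Results for the van der Pol equation}\label{sec:vdp}

For equation \eqref{eq:vdp} we have
\[
    f(x)=x^2-1,\qquad xf'(x)=2x^2,\qquad H(x)=\frac23x^3.
\]
Thus (H1) and (H2) hold, with $a=1$ and $b=\sqrt3$.

\subsection{Proofs of Theorems \ref{thm:vdp-sync} and \ref{thm:vdp-period}}

Theorem~\ref{thm:vdp-sync} is a special case of Corollary~\ref{cor:net}.
The bounds on $T_{\rm van}'$ in Theorem~\ref{thm:vdp-period} are those of
Theorem~\ref{thm:period}. They say precisely that
\[
    \frac{\mathrm d}{\mathrm d\mu}\,\frac{T_{\rm van}-2\pi}{\mu}>0,\qquad
    \frac{\mathrm d}{\mathrm d\mu}\,\frac{T_{\rm van}}{\mu}<0.
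\]
By \eqref{eq:large}, both quotients tend to $3-2\ln2$ as $\mu\to+\infty$.
Therefore
\[
    \frac{T_{\rm van}(\mu)-2\pi}{\mu}<3-2\ln2<\frac{T_{\rm van}(\mu)}{\mu}
    \qquad\text{for all }\mu>0.
\]
By \eqref{eq:small} and \eqref{eq:large}, the difference
$T_{\rm van}-(3-2\ln2)\mu$ tends to $2\pi$ as $\mu\to0^+$ and to $0$ as
$\mu\to+\infty$. So both constants are optimal.

\subsection{Weak coupling through velocity and displacement}

The two-parameter coupling studied for a pair of oscillators in
\cite{RH,SRe} has the network form
\begin{equation}\label{sys:mixed}
    \ddot x_i+\mu(x_i^2-1)\dot x_i+x_i
    =\varepsilon\sum_{j=1}^Nc_{ij}
    \bigl[\kappa(\dot x_j-\dot x_i)+\nu(x_j-x_i)\bigr].
\end{equation}
Theorem~\ref{thm:vdp-sync} covers $\kappa>0=\nu$ for every $\varepsilon>0$.
For small $\varepsilon$, the period determines the stability boundary.

\begin{prop}\label{prop:mixed}
    Fix $\mu>0$, real numbers $\kappa,\nu$, and a connected network. Put
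    \[
        Q:=\kappa\bigl(T_{\rm van}-\mu T_{\rm van}'\bigr)
        -2\nu\,T_{\rm van}'.
    \]
    For all sufficiently small $\varepsilon>0$, the synchronous orbit of
    \eqref{sys:mixed} is exponentially orbitally stable if $Q>0$ and
    unstable if $Q<0$. In particular, for every $\mu>0$, weak coupling
    through the displacement alone ($\kappa=0<\nu$) makes it unstable.
\end{prop}

\begin{proof}
    Write \eqref{sys:mixed} in the form \eqref{sys:net}, with the
    $\kappa$-term in $\dot x_i$ and the $\nu$-term in $\dot y_i$.
    Its modes are given by \eqref{eq:kl} with
    $(k,\ell)=\varepsilon k_j(\kappa,\nu)$.
    By \eqref{eq:orth}, $\int_0^\tau x^3\dot\phi\dd t=0$. Hence
    Lemma~\ref{lem:derivative} gives
    $\tau'=-\int_0^\tau x\dot\phi\dd t=I$. By Lemma~\ref{lem:weak}, the
    critical exponent of the mode $j\ge2$ is
    \[
        \sigma=-\frac{\varepsilon k_j\,Q}{2T_{\rm van}}
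        +\mathcal O(\varepsilon^2).
    \]
    This gives the criterion. The last claim follows from
    $T_{\rm van}'>0$.
\end{proof}

\end{document}
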